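\documentclass[11pt,onecolumn,twoside]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{The CEO Problem with Feedback:\\ Exponential Decay for Non-Regular Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quadratic CEO problem when the CEO broadcasts the messages she receives and the agents may respond. For non-regular observations, whose support has an edge that moves with the source, feedback makes the distortion decay exponentially in the sum rate $R$, and we find the exact exponent. If an observation falls within $t$ of the edge with probability of order $t^\kappa$, the least distortion is $\exp\{-2R/(1+\kappa)+o(R)\}$. The exponent is $1$ for uniform or truncated Gaussian noise and $2\alpha$ for the Clayton copula with parameter $\alpha$. For additive noise of this kind, the least distortion with $r$ rounds is $R^{-2r/\min(\kappa,2)}$ up to logarithmic factors, so every round improves the power. Finally, for every log-concave noise we determine the sum rate with feedback up to a constant factor that does not depend on the noise. The formula involves only the hazard rate, and shows that the familiar $1/R$ law survives feedback exactly when the hazard rate grows no faster than the Gaussian one. Achievability uses threshold questions and entropy coding. The converses cover all interactive block codes and rest on a censoring argument.
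\end{abstract}

\begin{IEEEkeywords}
CEO problem, feedback, interactive source coding, non-regular estimation, log-concave noise
\end{IEEEkeywords}

\section{Introduction}
A chief executive officer (CEO) must value each project in a large portfolio. Each of her many subordinates has a private, noisy impression of every project, and she can absorb only a limited number of bits. She could ask everyone for a written report. She could instead call a meeting, name a high figure for a project, and lower it until somebody can vouch for it. What is the meeting worth?

With written reports only, this is the CEO problem of Berger, Zhang, and Viswanathan \cite{BZV}. They showed that for a discrete source the error probability decays exponentially in the sum rate $R$, and they found the exponent. For a Gaussian source in Gaussian noise the mean squared error decays only as $1/R$ \cite{VB}, and the entire rate region is known \cite{Oohama,PTR}. Eswaran and Gastpar gave bounds for general sources in Gaussian noise \cite{EG}. Vempaty and Varshney \cite{VV} introduced the non-regular problem, in which observations have bounded support, as in copula models of beliefs or in censored sensing. They put forward an intermediate $1/R^2$ law,\footnote{No result of \cite{VV} is used here. The test channels exhibited there add discrete noise to a continuous observation, so that $I(Y;U|X)=\infty$. The case $r=\kappa=1$ of Theorem~\ref{thm:rounds} gives an independent proof of the power $2$, up to logarithmic factors.} and Seo and Varshney considered other distortion measures \cite{SV}. All of these polynomial laws are far from the decay $e^{-2R}$ that is possible when the agents pool their data at no cost. Measuring this price of not convening has been the purpose of the CEO problem from the start.

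Feedback lets the agents convene while still charging for everything they say. Prabhakaran, Ramchandran, and Tse studied interaction in the Gaussian problem \cite{PRT}, where feedback does not change the $1/R$ law. Ma, Ishwar, and Gupta studied function computation over a shared medium \cite{MIG}. In statistics, lower bounds for interactive protocols are available for bounded likelihood ratios and for Gaussian models \cite{BGMNW}, and for score functions with light tails \cite{HOW,BHO}. These hypotheses fail when the support moves. A few rounds are known to improve the rate of convergence in a two-party nonparametric problem \cite{Liu}. The closest earlier result is that of Duchi, Jordan, Wainwright, and Zhang \cite[Proposition~3]{DJWZ}. They showed that $O(\log^2(1/\delta))$ interactive bits suffice to estimate the location of a uniform distribution to accuracy $\delta$, and that order $\log(1/\delta)$ bits are necessary by a packing argument.

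This paper determines how distortion decays with feedback, both for non-regular channels and for all log-concave noises. The main finding is that the polynomial decay in the non-regular problem is entirely the price of speaking simultaneously. With feedback the decay is exponential, as for discrete sources, and the exponent can be computed exactly. For uniform noise, accuracy $\delta$ costs $(2+o(1))\log(1/\delta)$ nats per source letter. Half of this describes the source. The other half identifies an agent whose observation lies at the edge of the support, and we prove that no code avoids paying it. We also show how the polynomial law turns into the exponential one as rounds are added.

Sec.~\ref{sec:prob} defines the model, states the results and gives examples. Sec.~\ref{sec:direct} constructs the codes and Sec.~\ref{sec:converse} proves the matching lower bounds. Sec.~\ref{sec:disc} discusses consequences and what remains open.

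\section{Problem Description and Main Results}
\label{sec:prob}
The source $\{X(t)\}$ is i.i.d.\ on $[0,1]$ with a density $f_X\le B$. Agent $i\in\{1,\ldots,L\}$ observes $Y_i^n=[Y_i(1),\ldots,Y_i(n)]$. Given the source, all observations are independent, and $Y_i(t)$ has density $W(\cdot|X(t))$. We also write $W(E|x)$ for the probability of a set $E$. Logarithms are natural.

A code with $r$ rounds works as follows. Let $\Pi^j$ be the list of all messages of the first $j$ rounds. In round $j$, each agent sends a binary word that depends on its observations, its private randomness and $\Pi^{j-1}$. The word comes from a finite prefix-free set determined by $\Pi^{j-1}$, which may consist of the empty word alone. The CEO then broadcasts the messages of that round. At the end she forms an estimate $\hat X^n$ from $\Pi=\Pi^r$. The sum rate and the distortion are
\[
R=\frac{\log 2}{n}\,E[\text{total length of the agents' words}],\qquad
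D=\frac1n\sum_{t=1}^nE(X(t)-\hat X(t))^2 .
\]
Thus each bit is counted once, as on a shared medium, and an agent cannot convey information for free by remaining silent. Define
\[
R_r(D)\triangleq\inf\{R:\ \text{some $r$-round code, with any $L$ and $n$, has distortion at most $D$}\}
\]
and $R_\infty(D)\triangleq\inf_rR_r(D)$. The classical CEO problem is the case $r=1$. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $D$, $L$ or $n$. We write $a\asymp b$ for $ca\le b\le Ca$.

Non-regularity is expressed by the following property. Part (a) says that each observation certifies a lower bound on the source. Part (b) says that the channel is smooth outside a set whose probability has the same order as the event in (a). Channels that certify upper bounds are covered by reflecting the source.

\begin{property}[Moving edge of order $\kappa>0$]
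\label{prop:edge}
\leavevmode
\begin{enumerate}
\item[(a)] There are a function $\varphi$ and $c>0$ such that, given $X=x\in(0,1)$, we have $\varphi(Y)\le x$ almost surely and
$\Pr\{\varphi(Y)>x-t\,|\,X=x\}\ge ct^\kappa$ for $0<t\le x$.
\item[(b)] For each compact interval $J\subset(0,1)$ there is $C_J$ with the following property. If $I\subset J$ is an interval of length $w$ and $C_Jw\le t\le1$, there is a set $E$ such that for all $x,x'\in I$,
\[
W(E|x)\le C_Jt^\kappa,\qquad W(y|x')\ge(1-C_Jw/t)\,W(y|x)\quad\text{for } y\notin E .
\]
\end{enumerate}
\end{property}

\begin{theorem}
\label{thm:exp}
If $W$ satisfies Property~\ref{prop:edge}, then
\begin{equation}
\lim_{D\to0}\frac{R_\infty(D)}{\frac12\log(1/D)}=1+\kappa .
\end{equation}
Equivalently, the least distortion at sum rate $R$ is $\exp\{-2R/(1+\kappa)+o(R)\}$.
\end{theorem}

For a fixed number of rounds we consider additive noise. Shifting the noise changes nothing, so we put its upper endpoint at zero.

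\begin{property}[Additive noise of order $\kappa>0$]
\label{prop:add}
We have $Y=X+N$, where the density $f_N$ is continuously differentiable on an interval $(-b,0)$ and vanishes outside it. With $d(z)$ the distance from $z\in(-b,0)$ to the nearer endpoint,
\[
f_N(z)\asymp d(z)^{\kappa-1},\qquad |f_N'(z)|\le Cf_N(z)/d(z).
\]
\end{property}

\begin{theorem}
\label{thm:rounds}
Let $W$ satisfy Property~\ref{prop:add}, let $f_X$ be bounded away from zero on some interval, and put $\mu=\min(\kappa,2)$. For each finite $r$ there are $c,C>0$ such that, for all small $D$,
\begin{equation}
\frac{c\,D^{-\mu/(2r)}}{\log(1/D)}\ \le\ R_r(D)\ \le\ C\,D^{-\mu/(2r)}\log^2\frac1D .
\end{equation}
\end{theorem}

For uniform noise, the laws for one, two and three rounds are therefore $R^{-2}$, $R^{-4}$ and $R^{-6}$ up to logarithmic factors, and the law for unlimited rounds is $e^{-R+o(R)}$.

The last theorem needs no edge. For a log-concave density $f_N$ with distribution function $F$, define
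\[
\lambda(p)\triangleq\frac1p\max\big\{f_N(F^{-1}(p)),\,f_N(F^{-1}(1-p))\big\},\qquad 0<p\le\tfrac12 .
\]
This is the hazard rate at tail probability $p$, taken on the steeper side. Put
\begin{equation}
\label{eq:Gamma}
\Gamma(D)\triangleq\inf_{0<p\le1/2}\ \max\Big\{1,\frac1{D\lambda(p)^2}\Big\}\log\frac1p .
\end{equation}
Note that $\Gamma(D)\le\Gamma(D/a)\le a\Gamma(D)$ for $a\ge1$.

\begin{theorem}
\label{thm:lc}
There are $c,C,D_0>0$, depending only on $B$, such that for $Y=X+N$ with any log-concave noise density and any $D\le D_0$,
\begin{equation}
c\Big[\log\frac1D+\Gamma(D)\Big]\le R_\infty(D)\le C\Big[\log\frac1D+\Gamma(D)\Big].
\end{equation}
\end{theorem}

Formula \eqref{eq:Gamma} has a direct reading. The CEO asks questions that are answered ``yes'' with probability about $p$. Each ``yes'' costs about $\log(1/p)$ nats, and $k$ of them give a squared error of order $1/(k\lambda(p)^2)$. The theorem says that no interactive block code does better than the best choice of $p$, except by a constant factor.

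In particular, for a fixed log-concave noise,
\begin{equation}
\label{eq:iff}
R_\infty(D)\asymp\frac1D\quad\text{as $D\to0$}\qquad\text{if and only if}\qquad \lambda(p)=O\big(\sqrt{\log(1/p)}\big).
\end{equation}
Indeed, $p=1/2$ gives $\Gamma(D)=O(1/D)$, and the condition on $\lambda$ gives $\Gamma(D)\ge c/D$. If the condition fails along a sequence $p\to0$, then $D=\lambda(p)^{-2}$ gives $\Gamma(D)\le\log(1/p)=o(1/D)$.

\subsection{Examples of Observation Channels}

\begin{proposition}
Property~\ref{prop:add} implies Property~\ref{prop:edge} with the same $\kappa$.
\end{proposition}
\begin{proof}
Part (a) holds with $\varphi(y)=y$. For (b), let $E$ be the set of points within distance $t$ of $I$ or of $I-b$. Its probability is at most $C(t+w)^\kappa$. For $y\notin E$, either $W(y|x)=0$ for all $x\in I$, or $|\partial_x\log W(y|x)|\le C/t$ on $I$.
\end{proof}

Uniform and truncated Gaussian noise have $\kappa=1$. Cosine and parabolic noise have $\kappa=2$, and raised cosine noise has $\kappa=3$. The exponents in Theorem~\ref{thm:exp} are $1$, $2/3$ and $1/2$, respectively.

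\begin{example}
The Clayton copula channel considered in \cite{VV} is
\[
W(y|x)=(1-\alpha)(xy)^{\alpha-1}(x^\alpha+y^\alpha-1)^{1/\alpha-2},\qquad (1-x^\alpha)^{1/\alpha}<y<1 .
\]
We allow any $\alpha\in(0,1)$. Put $\varphi(y)=(1-y^\alpha)^{1/\alpha}$ and $\kappa=1/\alpha-1$. Then $\varphi(Y)\le X$, and integration gives
\[
\Pr\{\varphi(Y)>x-t\,|\,X=x\}=\big(1-(1-t/x)^\alpha\big)^\kappa\in\big[(\alpha t/x)^\kappa,\,(t/x)^\kappa\big].
\]
This proves (a). For (b), take $E=\{y:\varphi(y)>\min I-t\}$. Its probability is at most $((t+w)/x)^\kappa$, and outside it $|\partial_x\log W|\le1/x+|1/\alpha-2|/t$. Hence the least distortion with feedback is $e^{-2\alpha R+o(R)}$.
\end{example}

\begin{example}
Suppose that $\lambda(p)\asymp(\log(1/p))^a$. Minimizing in \eqref{eq:Gamma} shows that the least distortion with feedback has order $R^{-\max(1,2a)}$. This gives the following laws.
\[
\begin{array}{l|c|c}
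\text{noise density} & a & \text{distortion}\\ \hline
\text{Laplace, logistic} & 0 & R^{-1}\\
\text{Gaussian} & 1/2 & R^{-1}\\
\propto e^{-|z|^\beta},\ \beta>2 & 1-1/\beta & R^{-2+2/\beta}\\
\text{Gumbel} & 1 & R^{-2}\\
\propto e^{-1/(1-z^2)}\text{ on }(-1,1) & 2 & R^{-4}
\end{array}
\]
All of these densities have finite Fisher information.
\end{example}

\section{Direct Coding Theorems}
\label{sec:direct}
Each code has two layers: a protocol for one source letter, and entropy coding across letters. Threshold questions have been used before to compute maxima \cite{BRWW,WJG} and to estimate a location from one-bit messages \cite{KD}. The first protocol below is a Dutch auction.

\subsection{Entropy coding}
Take a deterministic protocol for one source letter in which agent $i$ sends a finite-valued symbol $Z_{i,j}$ in round $j$. Run $n$ copies in parallel. Let each agent encode its $n$ symbols with a Shannon code for their conditional law given the earlier rounds. Each message has an overhead of at most one bit, so as $n\to\infty$ the sum rate tends to
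\begin{equation}
\label{eq:entropy}
\sum_{i,j}H(Z_{i,j}\,|\,\text{symbols of rounds }1,\ldots,j-1).
\end{equation}
If only one agent speaks in each round, \eqref{eq:entropy} is the entropy of the transcript for one letter. No binning is needed.

\subsection{The exponent}
\label{sec:auction}
Let $\delta=1/m$ for an integer $m$, and put $\theta_j=1-j\delta$. For $j=1,\ldots,m$, the CEO asks $\lceil\delta^{-\kappa}\rceil$ new agents, one at a time, whether $\varphi(Y_i)>\theta_j$. She stops at the first ``yes'' and outputs the current $\theta_j$. If nobody says ``yes'', she outputs $0$.

The transcript is determined by the index of the agent who said ``yes''. Its entropy is therefore at most
\[
\log\big(m\lceil\delta^{-\kappa}\rceil+1\big)=(1+\kappa)\log(1/\delta)+O(1).
\]
We always have $\hat X\le X$. If $X-\hat X>(l+1)\delta$ for an integer $l\ge1$, then the largest threshold not exceeding $X-l\delta$ received no ``yes''. By Property~\ref{prop:edge}(a), this has probability at most $\exp\{-c\,l^\kappa\}$. Hence $D\le C\delta^2$, and
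\[
R_\infty(D)\le\frac{1+\kappa}2\log\frac1D+O(1).
\]

\subsection{A fixed number of rounds}
Assume Property~\ref{prop:add}, and write $G(t)=\Pr\{N>-t\}$. For small $\delta$, put $\rho=\delta^{1/r}$, $w_j=\rho^j$ and $c_0=\min(1,b/4)$. Before round $j$ the CEO holds an interval $I$ of length $w_{j-1}$, initially $[0,1]$. Set
\[
s=\frac{c_0w_j}4,\qquad
t=\begin{cases}c_0w_j,&\kappa\le2,\\ c_0w_{j-1},&\kappa>2,\end{cases}\qquad
L_j=\left\lceil\frac{A\,(t/w_j)^2\log(1/\delta)}{G(t)}\right\rceil ,
\]
where $A$ is a large constant. In round $j$, each of $L_j$ new agents reports $Y_i$ to within $s$ if $Y_i\in[\min I-2t,\max I]$, and sends a null symbol otherwise. The CEO takes the $k$th largest reported value, where $k=\lceil L_jG(t)\rceil$, adds $t$, and centers her next interval there. If there are fewer than $k$ reports she chooses it arbitrarily.

Suppose that $X\in I$. Then every observation above $X-2t$ is reported. By Property~\ref{prop:add}, the ratios $G(t\pm s)/G(t)$ differ from $1$ by at least $cs/t$. By the Chernoff bound for binomials, the $k$th largest observation is within $s$ of $X-t$ except with probability $2\delta^{cA}$. Choose $A$ to make this at most $\delta^{\kappa+2}$. Outside this event the next interval contains $X$, since $2s\le w_j/2$. The midpoint of the last interval, clipped to $[0,1]$, therefore has distortion at most $C\delta^2$.

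An agent in round $j$ sends a non-null symbol with probability at most $Cw_{j-1}^\kappa+r\delta^{\kappa+2}\le Cw_{j-1}^\kappa$, and there are at most $C/\rho$ such symbols. Its entropy is thus at most $Cw_{j-1}^\kappa\log(1/\delta)$. For either choice of $t$ we have $L_jw_{j-1}^\kappa\le C\rho^{-\mu}\log(1/\delta)$. So \eqref{eq:entropy} is at most $C\rho^{-\mu}\log^2(1/\delta)$, which is the upper bound in Theorem~\ref{thm:rounds}.

\subsection{Log-concave noise}
Fix $\delta\le1/2$ and $p\le1/2$, and write $\bar F=1-F$. By reflection, assume that $\lambda(p)$ is attained at the point $z_0$ with $\bar F(z_0)=p$. Put
\[
a=\min\{\lambda(p),1/\delta\},\qquad k=\lceil(a\delta)^{-2}\rceil,\qquad \varepsilon=\frac p{ka}.
\]
The hazard rate of a log-concave density is nondecreasing. Hence $\int_z^\infty\bar F\le\bar F(z)/a$ for $z\ge z_0$. In particular there is $z^*\le z_0$ such that the function
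\[
\Lambda(v)\triangleq\frac1\varepsilon\int_{z^*+v}^\infty\bar F(z)\,dz
\]
satisfies $\Lambda(0)=k$. We have $-\Lambda'\ge a\Lambda$ when $z^*+v\ge z_0$, and $-\Lambda'\ge p/\varepsilon=ka$ when $z^*+v\le z_0$. It follows that
\begin{equation}
\label{eq:Lambda}
\Lambda(v)\le ke^{-av},\qquad \Lambda(-v)\ge k(1+av)\qquad(v\ge0).
\end{equation}

Let $\theta_i=1+(\log k)/a-i\varepsilon$. Agents $i=1,2,\ldots$ are asked in turn whether $Y_i>z^*+\theta_i$. For the analysis, imagine infinitely many agents, and let $\tau$ be the index of the $k$th ``yes''. The actual protocol has $L$ agents, where $L$ is the first index with $\theta_L\le0$. It stops at $\tau'=\min(\tau,L)$ and outputs $\theta_{\tau'}$. Given $X=x$, its error is at most $|Z|$, where $Z=\theta_\tau-x$.

\emph{Distortion.} Let $m(v)$ be the expected number of ``yes'' answers among agents with $\theta_i-x\ge v$. Compare this sum with an integral and use $\Lambda(\theta_0-x)\le1$ to get
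\[
\Lambda(v+\varepsilon)-1\le m(v)\le\Lambda(v-\varepsilon).
\]
Since $\varepsilon\le1/(ka)$, \eqref{eq:Lambda} gives $m(v+2/(ka))\le ke^{-av}$ and $m(-v-2/(ka))\ge k(1+av)$ for $v\ge0$. A sum $\Sigma$ of independent indicators with mean $m$ satisfies $\Pr\{\Sigma\ge k\}\le e^{k-m}(m/k)^k$ if $m\le k$, and $\Pr\{\Sigma\le k\}\le e^{-(m-k)^2/(2m)}$ if $m\ge k$. Therefore
\[
\Pr\Big\{|Z|>v+\frac2{ka}\Big\}\le2\exp\Big\{-\frac k4\min(av,a^2v^2)\Big\},
\]
and so $EZ^2\le C/(ka^2)\le C\delta^2$.

\emph{Rate.} The transcript is determined by $\tau'$ and the set $\mathcal D=\{\tau'-i: i\le\tau',\ \text{agent $i$ said ``yes''}\}$, which has at most $k$ elements. Since $L\le k(a+\log k)/p+1$, we have
\[
H(\tau')\le C\big[k\log(1/p)+\log(1/\delta)\big].
\]
Bound $H(\mathcal D)$ by the cross entropy with the random set that contains each integer $j\ge0$ independently with odds $pe^{-jp/k}$. This gives
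\[
H(\mathcal D)\le\sum_{j\ge0}pe^{-jp/k}+k\log\frac1p+\frac pk\,E\sum_{j\in\mathcal D}j .
\]
The first term is at most $2k$. As $p/k=a\varepsilon$, the last term is $a$ times the expected sum of $\theta_i-\theta_{\tau'}$ over the ``yes'' answers. Given $X=x$, it is at most
\[
a\int_0^\infty m(v)\,dv+ka\,E|Z|\le a\int_{-\varepsilon}^\infty\Lambda(v)\,dv+C\sqrt k\le Ck ,
\]
where we used \eqref{eq:Lambda} and $\Lambda(-\varepsilon)\le k+1$. The rate is thus at most $C[k\log(1/p)+\log(1/\delta)]$. Finally $k\le2\max\{1,(\delta\lambda(p))^{-2}\}$, and optimizing $p$ gives the upper bound in Theorem~\ref{thm:lc} with an absolute constant.

\section{Converse Coding Theorems}
\label{sec:converse}
We first reduce a block code to a protocol for one letter by revealing the other source letters. This step and the product formula that follows it are standard \cite{BZV,VB,BJKS,BGMNW}. We then censor the observations so that their law does not change as the source moves within a short interval. An accurate protocol must behave very differently on censored observations, and we bound the rate that this requires. The orthogonality in Lemma~\ref{lem:censor}, and its use together with sub-Gaussian tails, parallel the Fisher information bounds of \cite{HOW,BHO}. Here the censoring probability takes the place of the score, which need not exist.

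\subsection{Reduction to one letter}
Take any code. Let $T$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Put $X=X(T)$, $Y_i=Y_i(T)$ and $\hat X=\hat X(T)$, and let $S$ consist of $T$ and all source letters other than $X(T)$. Define
\[
K\triangleq\sum_{i=1}^LI(Y_i;\Pi\,|\,X,S).
\]

\begin{lemma}
\label{lem:single}
Every code satisfies $R\ge\frac12\log(1/D)-\log(B\sqrt{2\pi e})+K$.
\end{lemma}
\begin{proof}
The concatenated words form a prefix-free code for $\Pi$, so
\[
nR\ge H(\Pi)\ge I(X^n;\Pi)+I(Y_1^n,\ldots,Y_L^n;\Pi\,|\,X^n).
\]
By the Shannon lower bound and $h(X)\ge-\log B$, the first term is at least $n[-\log B-\frac12\log(2\pi eD)]$. The observations are independent given $X^n$, so the second term is at least $\sum_{i,t}I(Y_i(t);\Pi|X^n)=nK$.
\end{proof}

The variable $S$ is independent of $(X,Y_1,\ldots,Y_L)$. Given $S$, an agent's observations at the other times act as private randomness, so $\Pi$ is the transcript of an $r$-round protocol for one letter. All estimates below are proved for fixed $S$ and then averaged, and we omit $S$ from the notation.

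Each message depends only on the earlier messages and on its sender's own data. Therefore
\[
P(\pi|y_1,\ldots,y_L)=\prod_iq_i(\pi|y_i),\qquad P(\pi|x)=\prod_iQ_i(x),\qquad Q_i(x)\triangleq\int q_i(\pi|y)W(y|x)\,dy ,
\]
for nonnegative functions $q_i$. Given $X=x$ and $\Pi=\pi$, the $Y_i$ are independent, with densities
\[
\nu_i(y)=q_i(\pi|y)W(y|x)/Q_i(x).
\]
Moreover $K=E\sum_i\KL(\nu_i\|W(\cdot|X))$. The same statements apply to each partial transcript $\Pi^j$.

\subsection{Censoring}
Divide an interval $J\subset[0,1]$ into $M$ cells. For each cell $I$, choose a nonnegative function $\underline W_I$ of integral at least $1/2$ such that $\underline W_I\le W(\cdot|x)$ for all $x\in I$. For $x\in I$ define
\[
u(y)=1-\frac{\underline W_I(y)}{W(y|x)},\qquad \bar u=\int u(y)W(y|x)\,dy\le\frac12,\qquad \psi_I=\frac{\underline W_I}{1-\bar u}.
\]
If an observation $y$ is discarded with probability $u(y)$, then a retained observation has density $\psi_I$. Both $\bar u$ and $\psi_I$ depend on $x$ only through $I$, and $\psi_I\le2W(\cdot|x)$. Writing $\nu_i(u)=\int u\,\nu_i$, put
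\[
\xi_i=\frac{\nu_i(u)-\bar u}{1-\bar u},\qquad V=E\Big[\sum_i\xi_i^2;\ X\in J\Big].
\]
Let $\tilde P_I$ be the law of the transcript when the observations are i.i.d.\ with density $\psi_I$. Whenever $P(\pi|x)>0$,
\begin{equation}
\label{eq:ratio}
\int q_i(\pi|y)\psi_I(y)\,dy=(1-\xi_i)Q_i(x),\qquad\text{and hence}\qquad
\frac{\tilde P_I(\pi)}{P(\pi|x)}=\prod_i(1-\xi_i).
\end{equation}

\begin{lemma}
\label{lem:censor}
For $\Delta,v>0$ and $0<\eta<1$,
\begin{equation}
\label{eq:c1}
\Pr\Big\{X\in J,\ |\hat X-X|\le\Delta,\ \prod_i(1-\xi_i)\ge e^{-v}\Big\}\le2BM\Delta e^v
\end{equation}
and
\begin{equation}
\label{eq:c2}
\Pr\{X\in J,\ |\hat X-X|\le\Delta\}\le2BM\Delta e^v+\frac{\sqrt V+V/\eta}v+\Pr\Big\{X\in J,\ \max_i\xi_i>1-\eta\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:ratio}, the left side of \eqref{eq:c1} is at most
\[
Be^v\sum_I\sum_\pi\tilde P_I(\pi)\int_I\mathbf 1\{|\hat X(\pi)-x|\le\Delta\}\,dx\le2BM\Delta e^v .
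\]
For $i\ne j$, the conditional independence of the observations given $(X,\Pi)$ shows that
\[
(1-\bar u)^2E[\xi_i\xi_j|X]=E\big[(u(Y_i)-\bar u)(u(Y_j)-\bar u)\,\big|\,X\big]=0 .
\]
Hence $E[(\sum_i\xi_i)^2;X\in J]=V$. For $\xi\le1-\eta$ we have $-\log(1-\xi)\le\xi/(1-\xi)\le\xi+\xi^2/\eta$. So if $\max_i\xi_i\le1-\eta$ and $\prod_i(1-\xi_i)<e^{-v}$, then $|\sum_i\xi_i|+\sum_i\xi_i^2/\eta>v$. Markov's inequality and \eqref{eq:c1} now give \eqref{eq:c2}.
\end{proof}

Suppose that, for some $\Gamma\ge24$ and every $x\in J$,
\begin{equation}
\label{eq:subg}
\Pr\{u(Y)>s\,|\,X=x\}\le6e^{-\Gamma s^2}\qquad\text{for all } s>0 .
\end{equation}
Proposition~\ref{prop:transport} in the Appendix then shows that the requirement $\bar u\le1/2$ holds automatically, and that
\begin{equation}
\label{eq:V}
V\le96K/\Gamma .
\end{equation}

\subsection{The exponent}
Assume Property~\ref{prop:edge}. Take codes with distortion at most $\delta^2$, where $\delta\to0$, and put $\ell=\log(1/\delta)$. By Lemma~\ref{lem:single} it suffices to show that $\liminf K/\ell\ge\kappa$. We may therefore assume $K\le\kappa\ell$.

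Fix a compact interval $J\subset(0,1)$ and $\eta\in(0,1)$. Divide $J$ into equal cells of length $w\asymp\delta\ell$. For each cell $I$, pick $x_I\in I$ and apply Property~\ref{prop:edge}(b) with $t=w\ell$ to obtain a set $E$. Take
\[
\underline W_I(y)=(1-C_J/\ell)\,W(y|x_I)\,\mathbf 1\{y\notin E\}.
\]
For $x\in I$ this is at most $W(\cdot|x)$, and $u\le\zeta\triangleq2C_J/\ell$ outside $E$. Also $W(E|x)\le e^{-\Gamma}$, where
\[
\Gamma\triangleq-\log(C_Jt^\kappa)=(1+o(1))\kappa\ell .
\]
Condition \eqref{eq:subg} holds for $s\ge\zeta$ because $u\le1$. It holds for $s<\zeta$ because $\Gamma\zeta^2\to0$. Thus $V=O(1)$ by \eqref{eq:V}.

If $\xi_i>1-\eta$, then $\nu_i(u)>1-\eta$, and so $\nu_i(E)>1-\eta-\zeta$. Data processing applied to the indicator of $E$ gives
\[
\KL(\nu_i\|W(\cdot|x))\ge(1-\eta-\zeta)\Gamma-\log2 .
\]
By Markov's inequality, the last term of \eqref{eq:c2} is at most $(1+o(1))K/((1-\eta)\kappa\ell)$.

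Now take $\Delta=\delta\ell^{1/4}$ and $v=\frac12\log\ell$ in \eqref{eq:c2}. Its left side is at least $\Pr\{X\in J\}-\ell^{-1/2}$. The first term on the right is $O(\ell^{-1/4})$, since $M\le1/w$, and the second is $O(1/\log\ell)$. Hence
\[
\liminf K/\ell\ge(1-\eta)\,\kappa\Pr\{X\in J\}.
\]
Let $\eta\to0$ and let $J$ exhaust $(0,1)$. This proves Theorem~\ref{thm:exp}.

\subsection{Log-concave noise}
Take a code with distortion at most $\delta^2$. Divide $J=[0,1]$ into $M=\lfloor1/(48B\delta)\rfloor$ cells of length $w=1/M$. For a cell $I$ with endpoints $x_0$ and $x_1$, put
\[
\underline W_I(y)=\min\{f_N(y-x_0),f_N(y-x_1)\}.
\]
By unimodality, $\underline W_I\le W(\cdot|x)$ for $x\in I$, and
\[
u(x+z)\le\max\{u_+(z),u_-(z)\},\qquad u_\pm(z)\triangleq1-\frac{f_N(z\pm w)}{f_N(z)} .
\]
Log-concavity makes $u_+$ nondecreasing on the support of the noise. Therefore
\[
u_+(z)\le E[u_+(N)|N>z]=1-\frac{\bar F(z+w)}{\bar F(z)}\le\min\{1,\ w\lambda(\bar F(z)/e)\}.
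\]
To see the last inequality, define $z'$ by $\bar F(z')=\bar F(z)/e$. On $[z,z']$ the hazard rate is at most $\lambda(\bar F(z)/e)$, and its integral is $1$. If $z+w\le z'$, the claim follows by integrating the hazard rate over $[z,z+w]$. Otherwise $w\lambda(\bar F(z)/e)\ge1$ and the claim is trivial.

Put $\Gamma=\Gamma(w^2)$. By \eqref{eq:Gamma}, $\min\{1,w\lambda(p)\}^2\le\log(1/p)/\Gamma$ for every $p\le1/2$. As $\bar F(N)$ is uniform on $(0,1)$, we get $\Pr\{u_+(N)>s\}\le e^{1-\Gamma s^2}$. The same bound holds for $u_-$, and \eqref{eq:subg} follows.

Suppose that $\Gamma\ge24$, and apply \eqref{eq:c2} with $\Delta=2\delta$, $v=1$ and $\eta=1/2$. The left side is at least $3/4$. On the right, the first term is less than $1/4$ and the last is at most $4V$. Hence $\sqrt V+6V\ge1/2$, so $V\ge1/25$, and \eqref{eq:V} gives $K\ge\Gamma/2400$. Whatever the value of $\Gamma$, we thus have $K\ge\Gamma(w^2)/2400-1$. Since $w\asymp B\delta$, Lemma~\ref{lem:single} gives the lower bound in Theorem~\ref{thm:lc}.

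\subsection{A fixed number of rounds}
Assume Property~\ref{prop:add}. We show by induction that after $j$ rounds the transcript says little about the position of $X$ inside a cell of length $w_0\rho^j$. Agents may speak in several rounds. Constants may depend on $r$.

Let $J$ be an interval of length $w_0\le\min(1,b/4)$ on which $f_X$ is bounded away from zero. Run the one-letter protocol with $X$ uniform on $J$. This multiplies $K$ and $D$ by at most a constant, so we work with this source from now on.

Let $\rho\le1/2$ be the reciprocal of an integer, and put $\epsilon=\rho^\mu\log(e/\rho)$. For $0\le j\le r$, divide $J$ into \emph{level-$j$ cells} of length $w_j=w_0\rho^j$. Take $\underline W_I=\inf_{x\in I}W(\cdot|x)$, and let $u_j$ and $\bar u_j$ be the censoring quantities for level $j$. Property~\ref{prop:add} gives
\begin{equation}
\label{eq:uj}
u_j(y)\le C\min\Big\{1,\frac{w_j}{d(y-x)}\Big\}.
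\end{equation}
Hence $\bar u_j^2\le Cw_j^\mu\log(e/w_j)$, and we fix $w_0$ so small that $\bar u_j\le1/2$ for all $j\ge0$. For $l\le j$ define
\[
\xi_i^{l,j}=\frac{E[u_j(Y_i)|X,\Pi^l]-\bar u_j}{1-\bar u_j},
\]
so that $\xi_i^{0,j}=0$.

\emph{Good points.} For a level-$j$ cell $I$ and a transcript $\pi^j$, let $G\subset I$ be the set of $x$ such that
\[
P(\pi^j|x)>0,\qquad \sum_i(\xi_i^{j,j})^2\le\frac1{100},\qquad \Big|\sum_i\xi_i^{j,j}\Big|\le\frac1{10}.
\]
For $x\in G$, the product of the factors $1-\xi_i^{j,j}$ lies in $[1/2,2]$. The same is true when any one factor is omitted.

Put $\gamma=1/(64r)$. Let $G^\circ$ consist of the points of $G$ that have a part of $G$ of length at least $2\gamma w_j$ on each side. Let $\mathcal G_j$ and $\mathcal A_j$ be the events $X\in G$ and $X\in G^\circ$, where the sets are determined by $\Pi^j$ and the level-$j$ cell of $X$. The event $\mathcal G_0$ is certain. The set $G\setminus G^\circ$ has length at most $4\gamma w_j$, and $P(\pi^j|x)\le2\tilde P_I(\pi^j)$ on $G$ by \eqref{eq:ratio}. Consequently
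\begin{equation}
\label{eq:core}
\Pr(\mathcal G_j\setminus\mathcal A_j)\le8\gamma .
\end{equation}

\begin{lemma}
\label{lem:round}
For $1\le l\le j\le r$, we have $\sum_iE\big[(\xi_i^{l,j})^2;\mathcal A_{l-1}\big]\le C\epsilon K$.
\end{lemma}
\begin{proof}
Fix an agent $i$, a level-$(l-1)$ cell $I$, a transcript $\pi^{l-1}$, and the message of agent $i$ in round $l$. Let $G$ and $G^\circ$ be the sets belonging to $(I,\pi^{l-1})$. Let $q(y)$ be the factor of agent $i$ after $l$ rounds, and put $Q(x)=\int q(y)W(y|x)\,dy$. Let $O(x)$ be the product of the factors $Q_k(x)$, $k\ne i$, after $l-1$ rounds. The joint density of $X=x$ and the fixed messages is $O(x)Q(x)/w_0$. By \eqref{eq:ratio}, $O$ varies by a factor of at most $4$ on $G$.

Put $m=\int\sqrt q\,\psi_I$, which does not depend on $x$. Since $\psi_I\le2W(\cdot|x)$, we have $m^2\le2Q(x)$, and hence $\int(\sqrt q+m)^2W(y|x)\,dy\le6Q(x)$. The function $u_j-\bar u_j$ has mean zero under $W(\cdot|x)$. So the Cauchy--Schwarz inequality gives, when $Q(x)>0$,
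\begin{align}
Q(x)\,(\xi_i^{l,j})^2&\le\frac4{Q(x)}\Big(\int(q-m^2)(u_j-\bar u_j)W(y|x)\,dy\Big)^2\nonumber\\
&\le24\int(\sqrt q-m)^2(u_j-\bar u_j)^2W(y|x)\,dy .\label{eq:cs}
\end{align}

Next let $m_x$ and $\Var_x\sqrt q$ be the mean and variance of $\sqrt q$ under $W(\cdot|x)$. Then
\[
(m-m_x)^2\le\int(\sqrt q-m_x)^2\psi_I\le2\Var_x\sqrt q .
\]
With $\nu=qW(\cdot|x)/Q(x)$, it follows that
\begin{equation}
\label{eq:hell}
\int(\sqrt q-m)^2W(y|x)\,dy\le3\Var_x\sqrt q
=3Q(x)\Big[1-\Big(\int\sqrt{\nu\,W(\cdot|x)}\Big)^2\Big]\le3Q(x)\KL(\nu\|W(\cdot|x)).
\end{equation}
The last step uses $1-s^2\le-2\log s$ and Jensen's inequality. If $Q(x)=0$, then $m=0$ and the left side of \eqref{eq:hell} vanishes.

Proposition~\ref{prop:average} in the Appendix shows that, for every $y$,
\[
\int_{G^\circ}(u_j(y)-\bar u_j)^2W(y|x)\,dx\le C\epsilon\int_GW(y|x)\,dx .
\]
Integrate \eqref{eq:cs} over $G^\circ$, apply this inequality, and then apply \eqref{eq:hell}. Since $O$ is constant on $G$ up to a factor of $4$, we obtain
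\[
\int_{G^\circ}O(x)Q(x)(\xi_i^{l,j})^2\,dx\le C\epsilon\int_GO(x)Q(x)\KL(\nu\|W(\cdot|x))\,dx .
\]
Divide by $w_0$ and sum over cells and messages. The left side becomes $E[(\xi_i^{l,j})^2;\mathcal A_{l-1}]$. The right side is at most $C\epsilon I(Y_i;\Pi^l|X)\le C\epsilon I(Y_i;\Pi|X)$. Summing over $i$ proves the lemma.
\end{proof}

\emph{The induction.} Write
\[
\sum_i\xi_i^{j,j}=\sum_{l=1}^j\Sigma_l,\qquad \Sigma_l=\sum_i(\xi_i^{l,j}-\xi_i^{l-1,j}).
\]
Given $(X,\Pi^{l-1})$, the messages of round $l$ are independent. The variable $\xi_i^{l,j}$ depends only on the message of agent $i$, and its conditional mean is $\xi_i^{l-1,j}$. Lemma~\ref{lem:round} therefore gives $E[\Sigma_l^2;\mathcal A_{l-1}]\le C\epsilon K$. Using the lemma once more with $l=j$, together with Markov's inequality, we get
\[
\Pr(\mathcal A_0\cap\cdots\cap\mathcal A_{j-1}\cap\mathcal G_j^c)\le C\epsilon K .
\]
Combining this with \eqref{eq:core} for $j=0,\ldots,r-1$ gives $\Pr(\mathcal G_r^c)\le1/8+C\epsilon K$.

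Now apply \eqref{eq:c1} at level $r$, with $B=1/w_0$, $M=w_0/w_r$, $e^v=2$ and $\Delta=w_r/16$. The result is
\[
\Pr\{|\hat X-X|\le w_r/16\}\le\frac14+\frac18+C\epsilon K .
\]
Choose $\rho\asymp D^{1/(2r)}$ with a constant large enough that the left side is at least $1/2$, which is possible by Chebyshev's inequality. Then $K\ge c/\epsilon$. By Lemma~\ref{lem:single}, this proves the lower bound in Theorem~\ref{thm:rounds}.

\section{Discussion}
\label{sec:disc}
With feedback, the price of distributed observation in the non-regular CEO problem is a factor of $1+\kappa$ in rate. Without feedback, or with any fixed number of rounds, it is exponentially larger. The source density plays no role in these laws beyond the stated bounds on it. Vempaty and Varshney \cite{VV} asked whether smooth shapes of bounded support, such as the cosine and the parabola, obey the $1/R$ law. When these shapes describe the noise, Theorem~\ref{thm:rounds} shows that they do in one round, up to logarithmic factors, and that they do not once a second round is allowed. They also asked about absolute error. All three theorems hold for mean absolute error with $D$ replaced by $D^2$. The direct parts carry over by Jensen's inequality. The converses use the distortion only through Markov's inequality and the Shannon lower bound.

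The results also show that finite Fisher information is not the relevant notion of regularity once agents interact. The CEO can steer her questions into the far tail of the noise, and what matters is the hazard rate there. By \eqref{eq:iff}, Gaussian noise lies exactly at the boundary of the log-concave class for which the $1/R$ law persists.

Several questions are not settled here. We have not determined the leading constant in Theorem~\ref{thm:lc} or the logarithmic factors in Theorem~\ref{thm:rounds}. The protocol of Sec.~\ref{sec:auction} uses a number of rounds that is polynomial in $1/D$, and we do not know how few rounds attain the exponent of Theorem~\ref{thm:exp}. For vector sources, the curvature of the support should affect the exponent. Finally, our results concern small distortion. They do not give the exact rate-distortion function of the non-regular problem at finite rates, with or without feedback.

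\appendix
The first proposition is the standard passage from sub-Gaussian tails to a transportation inequality \cite{BG}. We include the proof to fix the constants.

\begin{proposition}
\label{prop:transport}
Let $u\ge0$ satisfy $P\{u>s\}\le6e^{-\Gamma s^2}$ for all $s>0$, and let $\bar u$ be its mean under $P$. Then $\bar u^2\le6/\Gamma$, and every probability law $\nu$ satisfies
\[
(\nu(u)-\bar u)^2\le\frac{24}\Gamma\,\KL(\nu\|P).
\]
\end{proposition}
\begin{IEEEproof}
Integrating the tail gives $Eu^{2k}\le6\,k!\,\Gamma^{-k}$ for $k\ge1$, and $k=1$ gives the first claim. If $u'$ is an independent copy of $u$, then $|u-u'|\le\max(u,u')$, so $E(u-u')^{2k}\le12\,k!\,\Gamma^{-k}$. Using $(2k)!\ge2^k(k!)^2$, we get for all real $\theta$
\[
Ee^{\theta(u-\bar u)}\le Ee^{\theta(u-u')}\le1+\sum_{k\ge1}\frac{12\,k!\,\theta^{2k}}{(2k)!\,\Gamma^k}\le e^{6\theta^2/\Gamma}.
\]
The variational formula for relative entropy gives $\theta(\nu(u)-\bar u)\le\KL(\nu\|P)+6\theta^2/\Gamma$. Optimize over $\theta$.
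\end{IEEEproof}

\begin{proposition}
\label{prop:average}
In the setting of Lemma~\ref{lem:round}, let $I$ be a level-$(l-1)$ cell, let $G\subset I$ be measurable, and let $j\ge l$. Then for every $y$,
\[
\int_{G^\circ}(u_j(y)-\bar u_j)^2W(y|x)\,dx\le C\epsilon\int_GW(y|x)\,dx .
\]
Here $u_j(y)$ depends on $x$, and $C$ does not depend on $y$, $G$ or $\rho$.
\end{proposition}
\begin{IEEEproof}
We have $(u_j-\bar u_j)^2\le u_j^2+\bar u_j^2$. Since $w_j\le\rho$, \eqref{eq:uj} gives $\bar u_j^2\le C\epsilon$, so only the term $u_j^2$ needs attention.

Put $w=w_{l-1}$ and $A=\{x\in I:W(y|x)>0\}$. We may assume that $A$ contains a point $x_0\in G^\circ$, since otherwise the left side is zero. Let $d_0$ be the infimum of $d(y-x)$ over $A$. On $A$, the function $x\mapsto d(y-x)$ has slope $\pm1$, takes each value at most twice, and stays in $[d_0,d_0+w]$. By \eqref{eq:uj} and $w_j\le\rho w$,
\begin{equation}
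\label{eq:upper}
\int_Au_j(y)^2W(y|x)\,dx\le C\int_{d_0}^{d_0+w}\min\Big\{1,\frac{\rho w}s\Big\}^2s^{\kappa-1}ds\le C\epsilon\,w\,(d_0+w)^{\kappa-1}.
\end{equation}
For the last step, if $d_0\ge w$ then the integrand is at most $C\rho^2(d_0+w)^{\kappa-1}$, and $\rho^2\le\epsilon$. If $d_0<w$, the integral is at most
\[
w^\kappa\int_0^2\min\{1,\rho/s\}^2s^{\kappa-1}ds\le C\epsilon w^\kappa .
\]

Now move $x$ from $x_0$ in the direction that takes $y-x$ away from the nearer endpoint of the noise support. Since $w\le b/4$, all points of $I$ on that side of $x_0$ belong to $A$ and satisfy $d(y-x)\ge|x-x_0|$. The set $G$ has length at least $2\gamma w$ on that side. It therefore has a subset of length at least $\gamma w$ on which
\[
\max(d_0,\gamma w)\le d(y-x)\le d_0+w .
\]
By Property~\ref{prop:add}, $\int_GW(y|x)\,dx\ge c\,w\,(d_0+w)^{\kappa-1}$. Comparing this with \eqref{eq:upper} proves the claim.
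\end{IEEEproof}

\end{document}
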